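\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\normalfont(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\e}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}

\begin{document}

\title[Sets of bounded $\VC_2$-dimension: a short proof]{A short proof of the structure theorem for\\ subsets of $\F_p^n$ of bounded $\VC_2$-dimension}
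\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a subset of $\F_p^n$ of bounded $\VC_2$-dimension has density close to $0$ or $1$ on almost every atom of some high-rank quadratic factor of bounded complexity. We give a short, self-contained proof. One global inequality replaces the arithmetic regularity lemma, the local uniformity semi-norms and the local counting lemma of earlier arguments.

Those arguments also rest on the inverse theorem for the $U^3$ norm. We prove this too, by an extremal argument that uses neither Freiman's theorem nor the Balog--Szemer\'edi--Gowers theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments in additive combinatorics begin by splitting a set into a part that can be described algebraically and a remainder that behaves like noise. In general the remainder need not be small. Matters are different when the set omits a fixed pattern, because a substantial amount of noise ought to produce every pattern. One then expects the algebraic part alone to approximate the set.

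For bipartite patterns this was confirmed by Alon, Fox and Zhao \cite{AFZ}, who showed that a subset of $\F_p^n$ of bounded $\VC$-dimension is close to a union of cosets of a subgroup of bounded index. We are concerned with the corresponding ternary notion, which goes back to Shelah \cite{Shelah}.

\begin{definition}[$\VC_2$-dimension]\label{def:vc2}
Let $A$ be a subset of an abelian group $G$ and let $m\geq 1$. We write $\VC_2(A)\geq m$ if there are elements $x_i,y_j,z_S\in G$, indexed by $i,j\in[m]$ and $S\subseteq[m]^2$, such that
\[x_i+y_j+z_S\in A\iff (i,j)\in S.\]
Otherwise we write $\VC_2(A)<m$.
\end{definition}

Here the role of cosets is played by the \emph{atoms} of a \emph{quadratic factor} $\calB$. These are the common level sets of $\ell$ independent linear forms and $q$ quadratic forms, and we denote the set of atoms by $\At(\calB)$. The pair $(\ell,q)$ is the \emph{complexity} of $\calB$, and the least rank of a non-trivial combination of the quadratic forms is its \emph{rank} (see Definition \ref{def:factor}). A \emph{growth function} is an increasing map $\R^+\to\R^+$.

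We prove the following theorem of Terry and Wolf \cite[Theorem 1.9]{TW}. They require $\sigma$ to dominate some polynomial $\sigma_1$ depending on $p$, $m$ and $\mu$. We show that $\sigma_1(x)=2x+2$ will do.

\begin{theorem}[Regularity for sets of bounded $\VC_2$-dimension]\label{thm:main}
Let $p>2$ be prime, let $m\geq1$ and $\mu>0$, and let $\sigma$ be a growth function with $\sigma(x)\geq 2x+2$ for all $x$. There are $n_1$ and $D$, depending only on $p,m,\mu,\sigma$, with the following property.

Whenever $n\geq n_1$ and $A\subseteq\F_p^n$ has $\VC_2(A)<m$, one can find a quadratic factor $\calB$ of complexity $(\ell,q)$ and a set $\Xi\subseteq\At(\calB)$ for which
\begin{enumerate}
\item $\ell,q\leq D$;
\item the rank of $\calB$ is at least $\sigma(\ell+q)$;
\item $|\Xi|\leq\mu|\At(\calB)|$;
\item every atom $B\notin\Xi$ satisfies $|A\cap B|/|B|\in[0,\mu)\cup(1-\mu,1]$.
\end{enumerate}
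\end{theorem}

The same factor yields \cite[Corollary 1.10]{TW}.

\begin{corollary}[Structure of sets of bounded $\VC_2$-dimension]\label{cor:main}
In Theorem \ref{thm:main} one may also require that $|A\triangle Y|\leq\mu p^n$ for some union $Y$ of atoms of $\calB$.
\end{corollary}

We know of three earlier proofs. The first \cite{TW21} passes through hypergraphs. The second \cite{TW} applies the Green--Tao arithmetic regularity lemma, deduces that $A$ is uniform on most atoms with respect to a local $U^3$ semi-norm, and proves a counting lemma for that semi-norm. The third, due to Sheats and Terry \cite{ST}, follows a strategy of Gishboliner, Shapira and Wigderson \cite{GSW} and gives much better bounds. It combines the local counting lemma of \cite{TW} with a cylinder regularity lemma, obtained from a local inverse theorem of Prendiville. All three count configurations inside an individual atom, and all three take some form of the $U^3$ inverse theorem as a black box.

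We do neither. The proof below assumes only linear algebra, Parseval's identity and standard convexity inequalities. It also happens to lower the bound on $\ell$ obtained in \cite{ST} (see Remark \ref{rem:bounds}).

\medskip
\textbf{Overview of the argument.} Put $N=m^22^{m^2}$. The main observation (Proposition \ref{prop:key}) is that if $\VC_2(A)<m$, then every function $f:\F_p^n\to[0,1]$ satisfies
\begin{equation}\label{eq:key}
\big(\E_x f(x)(1-f(x))\big)^N\leq N\|1_A-f\|_{U^3}.
\end{equation}
When $f$ is obtained by averaging $1_A$ over the atoms of a factor, the average on the left equals $\|1_A-f\|_2^2$. So as long as this quantity is large, $1_A-f$ has large $U^3$ norm, and the inverse theorem lets us reduce the quantity by refining the factor. Since \eqref{eq:key} asks nothing of the atoms, rank can be ignored until the very end.

To prove the inverse theorem, we maximise $\|f\|_{U^3}/\|f\|_2^{1-\theta}$, for small $\theta$, over bounded functions whose correlation with quadratic phases does not exceed a given level. Consider an operator consisting of a translation and a multiplication by a character. Comparing a maximiser with its projections onto the eigenspaces shows that the operator either nearly fixes it, up to a scalar, or makes it nearly orthogonal to itself. The operators of the first kind commute, and this fact produces the required symmetric matrix.

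\medskip
\textbf{Note on the origin of the ideas.} Inequality \eqref{eq:key} is a quantitative, arithmetic form of the observation of Lov\'asz and Szegedy \cite{LS} that a graphon omitting an induced bipartite graph is $\{0,1\}$-valued; see Chernikov and Towsner \cite{CT} for the qualitative theory in hypergraphs. Its proof combines the control of the pattern in Definition \ref{def:vc2} by the global $U^3$ norm, which is noted in \cite{TW}, with the convexity argument of Erd\H{o}s \cite{Erdos} for counting complete partite hypergraphs. The energy argument and the lemmas on factors are standard, and can be found in Green's notes \cite{Green}.

The inverse theorem is due to Green and Tao \cite{GTinv}, building on work of Gowers \cite{Gowers}. The closest precedent for our proof of it is another paper of Green and Tao \cite{GTnote}, on sets of large additive energy in $\F_2^n$. They restrict to hyperplanes until each Fourier coefficient is either small or nearly maximal, at which point the large ones form a subspace. We carry out this plan with Weyl operators in place of characters. The link between these operators and the $U^3$ norm is known from work on stabiliser states \cite{AD,CBADG}, as is the fact that Weyl operators with a common approximate eigenfunction commute \cite{GNW}. The comparison of the $U^3$ and $L^2$ norms was studied by Eisner and Tao \cite{ET}. We are not aware of an earlier appearance of the resulting proof of the inverse theorem, or of the route to Theorem \ref{thm:main} through \eqref{eq:key}.

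\medskip
\textbf{Outline of the paper.} Section \ref{sec:background} contains three standard lemmas, with proofs. Section \ref{sec:inverse} proves the inverse theorem, and may be skipped by a reader content to quote it. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}.

\medskip
\textbf{Notational conventions.} From now on $p$ is an odd prime, $G=\F_p^n$ with $n\geq1$, and $\omega=e^{2\pi i/p}$. Averages $\E$ range over $G$ unless stated otherwise. We put $\langle f,g\rangle=\E_xf(x)\overline{g(x)}$, $\|f\|_2^2=\langle f,f\rangle$ and $\widehat f(\xi)=\E_xf(x)\omega^{-\xi^Tx}$. A function is \emph{$1$-bounded} if $\|f\|_\infty\leq1$. Complex conjugation is denoted by $\calC$, and $|v|=v_1+v_2+v_3$ for $v\in\{0,1\}^3$.

\section{Background on uniformity norms and factors}\label{sec:background}

\subsection{The Gowers $U^3$ norm}

A \emph{cube} in $G$ is a map $c:\{0,1\}^3\to G$ of the form $c(v)=x+v_1h_1+v_2h_2+v_3h_3$. There are $|G|^4$ cubes.

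\begin{definition}[$U^3$ inner product and norm]
For functions $f_v:G\to\CC$ indexed by $v\in\{0,1\}^3$, let
\[\langle(f_v)\rangle_{U^3}=\E_{c\text{ a cube in }G}\prod_v\calC^{|v|}f_v(c(v)).\]
When every $f_v$ equals $f$, this quantity is denoted by $\|f\|_{U^3}^8$.
\end{definition}

\begin{lemma}[Gowers--Cauchy--Schwarz inequalities]\label{lem:gcs}
Let $f,f_v:G\to\CC$, and let $b_1,b_2,b_3:G^2\to[0,1]$. Then
\begin{enumerate}
\item $|\langle(f_v)\rangle_{U^3}|\leq\prod_v\|f_v\|_{U^3}$;
\item $|\E_{x,y,z}f(x+y+z)b_1(y,z)b_2(x,z)b_3(x,y)|\leq\|f\|_{U^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For functions $F_v:G^3\to\CC$ put
\[[(F_v)]=\E_{x_0,x_1,y_0,y_1,z_0,z_1}\prod_v\calC^{|v|}F_v(x_{v_1},y_{v_2},z_{v_3}).\]
For fixed $x_0,x_1,y_0,y_1$, the averages over $z_0$ and $z_1$ separate. Cauchy--Schwarz therefore gives $|[(F_v)]|^2\leq[(F_{v_1v_20})]\,[(F_{v_1v_21})]$, both factors being non-negative. Repeating this in the other two coordinates gives $|[(F_v)]|^8\leq\prod_v[(F_v,\dots,F_v)]$.

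As $v\mapsto x_{v_1}+y_{v_2}+z_{v_3}$ is a uniformly random cube, (i) is the case $F_v=f_v(x+y+z)$. For (ii), take $F_{000}=f(x+y+z)$, $F_{100}=b_1(y,z)$, $F_{010}=b_2(x,z)$, $F_{001}=b_3(x,y)$, and all other $F_v$ equal to $1$.
\end{proof}

\subsection{Quadratic factors}

\begin{definition}[Quadratic factor]\label{def:factor}
A \emph{quadratic factor} $\calB=(\calL,\calQ)$ of complexity $(\ell,q)$ consists of a set $\calL$ of $\ell\geq1$ linearly independent vectors $r_i\in G$ and a set $\calQ$ of $q\geq0$ symmetric $n\times n$ matrices $M_j$ over $\F_p$. Its \emph{atoms} are the sets
\[B(a,b)=\{x\in G: r_i^Tx=a_i\text{ and }x^TM_jx=b_j\text{ for all }i,j\},\qquad a\in\F_p^\ell,\ b\in\F_p^q.\]
If $q\geq1$, its \emph{rank} is the minimum of $\rk(\sum_jt_jM_j)$ over non-zero $t\in\F_p^q$. A factor \emph{refines} $\calB$ if each of its atoms lies in an atom of $\calB$.
\end{definition}

\begin{lemma}[Factors have high-rank refinements]\label{lem:rank}
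Let $\sigma$ be a growth function and $K$ a positive integer. Let $D=1+\tau^{(K)}(K)$, where $\tau^{(K)}$ is the $K$th iterate of $\tau(t)=t+\sigma(t)$. If $n\geq\sigma(D)$, then every factor with $\ell+q\leq K$ has a refinement of complexity $(\ell',q')$ with $q'\geq 1$, $\ell'+q'\leq D$ and rank at least $\sigma(\ell'+q')$.
\end{lemma}

\begin{proof}
Suppose that $M=\sum_jt_jM_j$ has rank less than $\sigma(\ell+q)$, with $t_k\neq0$. Delete $M_k$, and extend $\calL$ by at most $\rk(M)$ vectors to an independent set whose span contains the rows of $M$. The new linear forms determine $Mx$, and hence $x^TMx$, since $M$ is symmetric. Together with the remaining quadratic forms they determine $x^TM_kx$, so the new factor refines the old one.

This step lowers $q$ by one and raises $\ell+q$ to at most $\tau(\ell+q)$. Repeat it for as long as possible, which is at most $K$ times. If some matrix survives, we are done. Otherwise adjoin the identity matrix, which has rank $n\geq\sigma(D)$.
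\end{proof}

\begin{lemma}[High-rank factors have no small atoms]\label{lem:atoms}
If $\calB$ has complexity $(\ell,q)$ and rank at least $2(\ell+q)+2$, then $|B(a,b)|\geq\frac12p^{-\ell-q}|G|$ for all $a,b$. In particular, $|\At(\calB)|=p^{\ell+q}$.
\end{lemma}

\begin{proof}
By orthogonality of characters,
\[\frac{|B(a,b)|}{|G|}=p^{-\ell-q}\sum_{s\in\F_p^\ell,\,t\in\F_p^q}\E_x\,\omega^{\sum_is_i(r_i^Tx-a_i)+\sum_jt_j(x^TM_jx-b_j)}.\]
The term $s=t=0$ equals $1$, and the other terms with $t=0$ vanish. Each term with $t\neq0$ has modulus at most $p^{-\ell-q-1}$, because for symmetric $M$ and any $r$,
\[|\E_x\omega^{x^TMx+r^Tx}|^2\leq\E_h|\E_x\omega^{2x^TMh}|=p^{-\rk(M)}.\]
The sum is therefore at least $1-1/p\geq1/2$.
\end{proof}

\section{The Weyl operators and the inverse theorem}\label{sec:inverse}

A \emph{quadratic phase} is a function $\gamma(x)=\omega^{x^TMx+r^Tx+s}$ with $M$ symmetric, $r\in G$ and $s\in\F_p$. Let $\|f\|_{u^3}$ be the maximum of $|\langle f,\gamma\rangle|$ over all quadratic phases $\gamma$. This section proves the following form of the theorem of Green and Tao \cite{GTinv}.

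\begin{theorem}[Inverse theorem for $U^3$]\label{thm:inverse}
For every $\eta\in(0,1]$ there is $\kappa=\kappa(p,\eta)\in(0,1/2]$ such that every $1$-bounded $F:G\to\CC$ with $\|F\|_{U^3}\geq\eta$ satisfies $\|F\|_{u^3}\geq\kappa$.
\end{theorem}

\subsection{The Weyl operators}

\begin{definition}[Weyl operators]
For $u=(h,\xi)\in G^2$ and $f:G\to\CC$, let $W_uf(x)=\omega^{\xi^Tx}f(x+h)$. If $f\neq0$, let
\[P_f(u)=|\langle W_uf,f\rangle|^2/\|f\|_2^4\in[0,1].\]
\end{definition}

Each $W_u$ is unitary and preserves $\|\cdot\|_\infty$. It permutes the quadratic phases, so it also preserves $\|\cdot\|_{u^3}$. For $u=(h,\xi)$ and $u'=(h',\xi')$ we have
\begin{equation}\label{eq:weyl}
W_uW_{u'}=\omega^{h^T\xi'}W_{u+u'}.
\end{equation}
In particular $W_u^p=\omega^{\binom p2h^T\xi}W_0$ is the identity, as $p$ is odd.

The Fourier coefficients of $k\mapsto\E_xg(x+k)\overline{g(x)}$ are the numbers $|\widehat g(\xi)|^2$, so Parseval's identity gives
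\begin{equation}\label{eq:u2}
\E_k\big|\E_xg(x+k)\overline{g(x)}\big|^2=\sum_\xi|\widehat g(\xi)|^4.
\end{equation}

\begin{lemma}[Moments of $P_f$]\label{lem:moments}
For non-zero $f:G\to\CC$,
\[\E_h\sum_\xi P_f(h,\xi)=1\qquad\text{and}\qquad\E_h\sum_\xi P_f(h,\xi)^2=\frac{\|f\|_{U^3}^8}{\|f\|_2^8}.\]
In particular $\|f\|_{U^3}\leq\|f\|_2$. If $f$ is $1$-bounded, then $\sum_\xi P_f(h,\xi)\leq\|f\|_2^{-2}$ for each $h$.
\end{lemma}

\begin{proof}
Let $g_h(x)=f(x+h)\overline{f(x)}$, so that $\langle W_{(h,\xi)}f,f\rangle=\widehat{g_h}(-\xi)$. By Parseval's identity, $\sum_\xi|\widehat{g_h}(\xi)|^2=\E_x|f(x+h)f(x)|^2$. This has average $\|f\|_2^4$ over $h$, and is at most $\|f\|_2^2$ if $f$ is $1$-bounded. For the second moment, apply \eqref{eq:u2} to $g_h$ and average over $h$; the left-hand side becomes $\|f\|_{U^3}^8$.
\end{proof}

\begin{lemma}[Eigenvalues must form a cube]\label{lem:cube}
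Let $u\in G^2$ and $j:\{0,1\}^3\to\F_p$, and suppose that $W_uf_v=\omega^{j(v)}f_v$ for every $v$. If $\langle(f_v)\rangle_{U^3}\neq0$, then $j$ is a cube in $\F_p$.
\end{lemma}

\begin{proof}
Let $u=(h,\xi)$, and let $R$ be one of the six faces of $\{0,1\}^3$. Every cube $c$ in $G$ satisfies $\sum_{v\in R}(-1)^{|v|}c(v)=0$, and the map $c\mapsto c+1_Rh$ permutes the cubes. Hence applying $W_u$ to the four functions $f_v$ with $v\in R$ leaves $\langle(f_v)\rangle_{U^3}$ unchanged. By hypothesis, doing so also multiplies it by $\omega^{\sum_{v\in R}(-1)^{|v|}j(v)}$. Thus the alternating sum of $j$ on each face is zero. This says that $j$ has equal increments along parallel edges, so $j$ is a cube.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inverse}}

Fix $\eta\in(0,1]$, and put
\[\delta=\eta^8/p^2,\qquad\theta=\delta/(2p^5).\]
Adapting a term from \cite{GTnote}, we call a non-zero function $f$ \emph{flat} if $P_f(u)\in[0,\delta]\cup[1-\delta,1]$ for all $u\in G^2$. We first reduce to flat functions, and then deal with those directly.

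\begin{proposition}[Reduction to flat functions]\label{prop:flat}
If $F$ is $1$-bounded and $\|F\|_{U^3}\geq\eta$, then there is a flat $1$-bounded function $f$ with
\[\|f\|_{u^3}\leq\|F\|_{u^3},\qquad\|f\|_{U^3}\geq\eta\|f\|_2,\qquad\|f\|_2\geq\eta^{1/\theta}.\]
\end{proposition}

\begin{proof}
Let $\calK$ be the set of $1$-bounded $f:G\to\CC$ with $\|f\|_{u^3}\leq\|F\|_{u^3}$. It is compact and convex, and is invariant under every $W_u$ and under multiplication by $\omega$. Define
\[\Phi(f)=\|f\|_{U^3}/\|f\|_2^{1-\theta},\qquad\Phi(0)=0.\]
By Lemma \ref{lem:moments} we have $\Phi(f)\leq\|f\|_2^\theta$, so $\Phi$ is continuous. Let $f$ maximise $\Phi$ on $\calK$. Then $\Phi(f)\geq\Phi(F)\geq\eta$, which gives both $\|f\|_2^\theta\geq\eta$ and $\|f\|_{U^3}\geq\eta\|f\|_2^{1-\theta}\geq\eta\|f\|_2$. It remains to show that $f$ is flat.

Fix $u\in G^2$, and for $i\in\F_p$ let
\[f_i=\E_{k\in\F_p}\omega^{-ik}W_u^kf,\qquad\phi(i)=\|f_i\|_2/\|f\|_2.\]
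Then $f=\sum_if_i$ and $W_uf_i=\omega^if_i$. The $f_i$ are therefore orthogonal, and
\begin{equation}\label{eq:phi}
\sum_i\phi(i)^2=1,\qquad P_f(u)=\Big|\sum_i\omega^i\phi(i)^2\Big|^2.
\end{equation}
Each $f_i$ lies in $\calK$, so maximality gives $\|f_i\|_{U^3}\leq\phi(i)^{1-\theta}\|f\|_{U^3}$. Now substitute $f=\sum_if_i$ into $\|f\|_{U^3}^8$ and expand. With $j$ ranging over the $p^4$ cubes in $\F_p$, Lemmas \ref{lem:cube} and \ref{lem:gcs}(i) yield
\[\|f\|_{U^3}^8=\sum_j\langle(f_{j(v)})\rangle_{U^3}\leq\|f\|_{U^3}^8\sum_j\Big(\prod_v\phi(j(v))\Big)^{1-\theta}.\]
The weighted AM--GM inequality gives $t^{1-\theta}\leq t+\theta$ for $t\geq0$, and so
\begin{equation}\label{eq:nearone}
1-\sum_j\prod_v\phi(j(v))\leq p^4\theta.
\end{equation}

Finally we apply Lemma \ref{lem:moments}, with $n=1$, to the function $\phi$. Since $\|\phi\|_2^2=1/p$, the sum in \eqref{eq:nearone} equals $\|\phi\|_{U^3}^8/\|\phi\|_2^8$. The left-hand side of \eqref{eq:nearone} is thus the difference of the two moments, namely
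\[\frac1p\sum_{w\in\F_p^2}P_\phi(w)\big(1-P_\phi(w)\big).\]
All terms here are non-negative, and $P_\phi(0,1)=P_f(u)$ by \eqref{eq:phi}. Hence $P_f(u)(1-P_f(u))\leq p^5\theta=\delta/2$. One of the two factors is at least $1/2$, so the other is at most $\delta$.
\end{proof}

\begin{proposition}[Flat functions correlate with quadratic phases]\label{prop:phase}
If $f$ is flat and $1$-bounded, and $\|f\|_{U^3}\geq\eta\|f\|_2$, then $\|f\|_{u^3}\geq\frac12\eta^4\|f\|_2^2$.
\end{proposition}

\begin{proof}
Let $\Lambda=\{u\in G^2:P_f(u)\geq1-\delta\}$, which contains $0$. We claim that $\Lambda$ is a subspace, and that
\begin{equation}\label{eq:isotropic}
h^T\xi'=h'^T\xi\qquad\text{for all }u=(h,\xi),\ u'=(h',\xi')\in\Lambda.
\end{equation}
Put $e=f/\|f\|_2$, and note that $1-P_f(u)$ is the squared distance from $W_ue$ to the line $\CC e$. For $u,u'\in\Lambda$ there are thus scalars $a,a'$ of modulus at most $1$ such that $\|W_ue-ae\|_2$ and $\|W_{u'}e-a'e\|_2$ are at most $\sqrt\delta$. By the triangle inequality, both $W_uW_{u'}e$ and $W_{u'}W_ue$ lie within $2\sqrt\delta$ of $aa'e$. In view of \eqref{eq:weyl}, this implies that
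\[P_f(u+u')\geq1-4\delta>\delta\qquad\text{and}\qquad|\omega^{h^T\xi'}-\omega^{h'^T\xi}|\leq4\sqrt\delta\leq4/p.\]
The first inequality and flatness give $u+u'\in\Lambda$. The second gives \eqref{eq:isotropic}, since distinct $p$th roots of unity are at least $2\sin(\pi/p)>4/p$ apart. This proves the claim.

Let $H\leq G$ be the projection of $\Lambda$ to the first coordinate. For $h\notin H$ we have $P_f(h,\xi)\leq\delta$ for all $\xi$, so by Lemma \ref{lem:moments},
\[\eta^8\leq\E_h\sum_\xi P_f(h,\xi)^2\leq\delta+\frac{|H|}{|G|}\|f\|_2^{-2}.\]
Hence $|H|/|G|\geq\frac12\eta^8\|f\|_2^2$.

Choose a linear map $\lambda:H\to G$ with $(h,\lambda(h))\in\Lambda$ for all $h\in H$, and a subspace $Z$ with $G=H\oplus Z$. By \eqref{eq:isotropic}, the bilinear form
\[(h+z,\,h'+z')\mapsto h^T\lambda(h')+z^T\lambda(h')+z'^T\lambda(h)\qquad(h,h'\in H,\ z,z'\in Z)\]
is symmetric. Its matrix $M$ satisfies $Mh=\lambda(h)$ for $h\in H$. Let $g(x)=f(x)\omega^{x^TMx/2}$, the division being in $\F_p$. For $h\in H$,
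\[\big|\E_xg(x+h)\overline{g(x)}\big|^2=P_f(h,Mh)\|f\|_2^4\geq\tfrac12\|f\|_2^4.\]
Each $\widehat g(\xi)$ is the inner product of $f$ with a quadratic phase. So \eqref{eq:u2} and Parseval's identity give
\[\tfrac14\eta^8\|f\|_2^6\leq\frac{|H|}{|G|}\cdot\tfrac12\|f\|_2^4\leq\sum_\xi|\widehat g(\xi)|^4\leq\|f\|_{u^3}^2\|f\|_2^2,\]
as required.
\end{proof}

Applying Proposition \ref{prop:phase} to the function given by Proposition \ref{prop:flat} proves Theorem \ref{thm:inverse}, with $\kappa=\frac12\eta^{4+2/\theta}$. \qed

\section{Proving the structure theorem}\label{sec:main}

Throughout this section, $A\subseteq G$ satisfies $\VC_2(A)<m$, and $N=m^22^{m^2}$ is the number of triples $(i,j,S)$ in Definition \ref{def:vc2}.

\subsection{From approximation in $U^3$ to approximation in $L^2$}

The hypothesis on $A$ is used only in the next proposition.

\begin{proposition}[$U^3$ approximants are nearly Boolean]\label{prop:key}
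Every $f:G\to[0,1]$ satisfies
\[\big(\E_xf(x)(1-f(x))\big)^N\leq N\|1_A-f\|_{U^3}.\]
\end{proposition}

\begin{proof}
For $g,g':G\to[0,1]$, let
\[T(g\,|\,g')=\E\prod_{S\subseteq[m]^2}\Big(\prod_{(i,j)\in S}g(x_i+y_j+z_S)\prod_{(i,j)\in[m]^2\setminus S}g'(x_i+y_j+z_S)\Big),\]
where the average is over all the variables $x_i,y_j,z_S$. As $\VC_2(A)<m$, we have $T(1_A\,|\,1-1_A)=0$.

Replace $1_A$ by $f$ in the $N$ factors, one at a time. Each replacement changes the value by an average in which one factor is $\pm(1_A-f)(x_i+y_j+z_S)$. Every other factor takes values in $[0,1]$ and omits at least one of the three variables $x_i,y_j,z_S$. Fixing all remaining variables and applying Lemma \ref{lem:gcs}(ii), we see that the change is at most $\|1_A-f\|_{U^3}$. Therefore
\[T(f\,|\,1-f)\leq N\|1_A-f\|_{U^3}.\]

On the other hand, both $f$ and $1-f$ are at least $g=f(1-f)\geq0$, so $T(f\,|\,1-f)\geq T(g\,|\,g)$. The variables $z_S$ are independent and play identical roles in $T(g\,|\,g)$, so by Jensen's inequality
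\[T(g\,|\,g)=\E_{(x_i),(y_j)}\Big(\E_z\prod_{i,j}g(x_i+y_j+z)\Big)^{2^{m^2}}\geq\Big(\E_{(x_i),(y_j),z}\prod_{i,j}g(x_i+y_j+z)\Big)^{2^{m^2}}.\]
The same step for the $m$ variables $y_j$, and then for the $m$ variables $x_i$, gives
\[T(g\,|\,g)\geq\big(\E_{x,y,z}g(x+y+z)\big)^N=\big(\E_xg(x)\big)^N.\qedhere\]
\end{proof}

Given a factor $\calB$, let $f_\calB$ be the function equal to $\alpha_B=|A\cap B|/|B|$ on each non-empty atom $B$. It is the orthogonal projection of $1_A$ onto the functions that are constant on atoms. Put
\begin{equation}\label{eq:variance}
V(\calB)=\|1_A-f_\calB\|_2^2=\sum_{B}\frac{|B|}{|G|}\alpha_B(1-\alpha_B)=\E_xf_\calB(x)(1-f_\calB(x)).
\end{equation}
If $\calB'$ refines $\calB$, then Pythagoras' theorem gives
\begin{equation}\label{eq:pythagoras}
V(\calB')=V(\calB)-\|f_{\calB'}-f_\calB\|_2^2.
\end{equation}

\begin{proposition}[Approximation in $L^2$]\label{prop:l2}
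Let $\e\in(0,1]$, and let $\kappa=\kappa(p,\e^N/N)$ be as in Theorem \ref{thm:inverse}. There is a factor $\calB$ of complexity $(\ell,q)$ with $\ell+q\leq\kappa^{-2}$ and $V(\calB)\leq\e$.
\end{proposition}

\begin{proof}
Start with any factor $\calB$ of complexity $(1,0)$. If $V(\calB)>\e$, then $\|1_A-f_\calB\|_{U^3}\geq\e^N/N$ by \eqref{eq:variance} and Proposition \ref{prop:key}. Theorem \ref{thm:inverse} provides a quadratic phase $\gamma(x)=\omega^{x^TMx+r^Tx+s}$ with $|\langle1_A-f_\calB,\gamma\rangle|\geq\kappa$. Form $\calB'$ by adjoining $M$ to $\calQ$, and adjoining $r$ to $\calL$ unless it already lies in the span of $\calL$. Since $\gamma$ is constant on the atoms of $\calB'$,
\[\kappa\leq|\langle1_A-f_\calB,\gamma\rangle|=|\langle f_{\calB'}-f_\calB,\gamma\rangle|\leq\|f_{\calB'}-f_\calB\|_2.\]
So $V(\calB')\leq V(\calB)-\kappa^2$ by \eqref{eq:pythagoras}. Replace $\calB$ by $\calB'$ and repeat. As $0\leq V\leq1/4$, the process stops within $\kappa^{-2}/4$ steps, and then $\ell+q\leq1+\kappa^{-2}/2\leq\kappa^{-2}$.
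\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We may assume that $\mu\leq1$. Apply Proposition \ref{prop:l2} with $\e=\mu^2/4$. Let $D$ be given by Lemma \ref{lem:rank} with $K=\lceil\kappa^{-2}\rceil$, and let $n_1=\lceil\sigma(D)\rceil$. For $n\geq n_1$, that lemma refines our factor to a factor $\calB$ satisfying (i) and (ii). By \eqref{eq:pythagoras}, we still have $V(\calB)\leq\mu^2/4$.

Since $\sigma(x)\geq2x+2$, Lemma \ref{lem:atoms} shows that every atom has size at least $|G|/(2|\At(\calB)|)$. Let $\Xi$ be the set of atoms with $\mu\leq\alpha_B\leq1-\mu$, so that (iv) holds. Each $B\in\Xi$ has $\alpha_B(1-\alpha_B)\geq\mu/2$, and so by \eqref{eq:variance},
\[\frac{|\Xi|}{2|\At(\calB)|}\cdot\frac\mu2\leq V(\calB)\leq\frac{\mu^2}4.\]
This is (iii), and the theorem is proved.

For the corollary, let $Y$ be the union of the atoms with $\alpha_B\geq1/2$. Then
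\[|A\triangle Y|=\sum_B|B|\min(\alpha_B,1-\alpha_B)\leq2V(\calB)|G|\leq\mu|G|,\]
which completes the proof. \qed

\begin{remark}[Bounds]\label{rem:bounds}
Let $\mu\leq1/2$, and suppose that $\sigma(x)\leq Cx^d$ for $x\geq1$. The value of $\kappa$ from Section \ref{sec:inverse} gives $K\leq\exp(\mu^{-O(1)})$, where implied constants may depend on $p,m,C,d$. Lemma \ref{lem:rank} gives $D\leq\exp(O(K))$ if $d=1$, and $D\leq\exp\exp(O(K))$ in general. Our bound on $\ell$ is thus doubly or triply exponential in $\mu^{-O(1)}$, where that of \cite{ST} is triply or quadruply exponential.

By the work of Gowers, Green, Manners and Tao \cite{GGMT}, Theorem \ref{thm:inverse} holds with $\kappa=(\eta/2)^{O_p(1)}$. Quoting this in place of Section \ref{sec:inverse} gives $q\leq K\leq\mu^{-O(1)}$, and removes one further exponential from the bound on $\ell$. Our argument does not recover the logarithmic bound on $q$ proved in \cite{TWq,ST}.
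\end{remark}

\end{document}
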